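\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.95in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$C^2$ regularity at an isolated degeneracy]{A sharp threshold for $C^2$ regularity of planar Monge--Amp\`ere equations with an isolated degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex solutions of $\det D^2u=f$ in the plane when $f$ is smooth and vanishes at a single point. Let $f$ be comparable to $y^2+k(x)$, where $k(x)=\exp(-x^{-a})$ for $x>0$, $k(x)=\exp(-|x|^{-b})$ for $x<0$, and $a\le b$. We prove that every solution is $C^2$ if $b\le 2a$, and that this fails for $f=y^2+k(x)$ whenever $b>2a$. As an application, we construct a smooth metric on the sphere whose curvature is positive except at one point and which has no $C^2$ isometric immersion in $\R^3$. The proofs rest on maximum principles for the linearized Monge--Amp\`ere operator that need no doubling condition.
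\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper deals with the continuity of the second derivatives of convex (Aleksandrov) solutions to
\begin{equation}\label{MA}
\det D^2u=f\ge0
\end{equation}
in the plane, near an isolated zero of a smooth function $f$. Let $\Phi$ be the cofactor matrix of $D^2u$. Each derivative $v=u_e$ solves the linearized Monge--Amp\`ere equation
\begin{equation}\label{LMA}
Lv:=\Phi^{ij}v_{ij}=f_e,
\end{equation}
so the question is whether these solutions of \eqref{LMA} have a continuous gradient.

When $f$ lies between two positive constants, much is known about $L$. Caffarelli and Guti\'errez \cite{CG} proved the Harnack inequality. For continuous $f$, interior $C^{1,\alpha}$ estimates are due to Guti\'errez and Nguyen \cite{GN}, and global $W^{1,p}$ estimates to Le and Nguyen \cite{LN}. In the plane, Wang and Zhou \cite{WZ} recently obtained $C^{1,\alpha}$ estimates for $Lv=0$ without continuity of $f$. These theories rely on the doubling property of the Monge--Amp\`ere measure, which a smooth nonnegative density need not have.

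For smooth $f\ge0$, the general result in the plane is the $C^{1,1}$ estimate of Guan \cite{G1} and Guan, Trudinger and Wang \cite{GTW}. More is known for special degeneracies. Daskalopoulos and Savin \cite{DS} proved $C^{2,\delta}$ regularity for $f=|(x,y)|^\alpha$, $\alpha>0$. Smoothness was proved in \cite{G2,GS,SW} under structural conditions on $f$, combined in \cite{G2,GS} with a nondegeneracy condition on the solution.

The same issue arises in Weyl's embedding problem. Guan and Li \cite{GL} and Hong and Zuily \cite{HZ} showed that a smooth metric on $S^2$ with Gauss curvature $K\ge0$ has a convex $C^{1,1}$ isometric embedding in $\R^3$. The question of further regularity was raised in \cite{GL}; see also \cite{H}. Iaia \cite{I} found metrics with a single zero of $K$ whose embeddings are $C^{2,1}$ but not $C^3$, and Li and Su \cite{LS} give positive results for finite zero sets under further conditions on $K$. The recent preprint \cite{SR} shows that $C^{1,1}$ cannot be improved for general smooth metrics with $K\ge 0$.

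Our purpose is to identify a mechanism that destroys $C^2$ regularity at an isolated zero, where solutions are automatically strictly convex, and to find the exact threshold for it. What matters is how the flatness of $f$ on one side of the zero compares with its flatness on the other side.

\subsection{The main results}
For $0<a\le b$ let
\[
k(x)=\exp(-x^{-a})\ \text{ for }x>0,\qquad k(0)=0,\qquad k(x)=\exp(-|x|^{-b})\ \text{ for }x<0 .
\]

\begin{theorem}[Sharp threshold]\label{main}
Let $f$ be smooth near the origin of $\R^2$ and satisfy, for some $N\ge1$,
\[
N^{-1}\big(y^2+k(x)\big)\le f(x,y)\le N\big(y^2+k(x)\big).
\]
\begin{enumerate}
\item[(i)] If $b\le2a$, then every convex solution of \eqref{MA} near the origin is $C^2$.
\item[(ii)] Let $b>2a$ and let $f$ be even in $y$. For every small $R>0$ there is $t\in[0,1)$ such that the convex solution of
\begin{equation}\label{DP}
\det D^2u=f\ \text{ in }B_R,\qquad u=\tfrac12\big(tx^2+(1-t)y^2\big)\ \text{ on }\partial B_R
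\end{equation}
is not $C^2$. It is $C^{1,1}$, strictly convex, smooth away from the origin, and
\begin{equation}\label{osc}
\liminf_{(x,y)\to0}\Delta u(x,y)=0<\limsup_{x\to0^+}u_{yy}(x,0).
\end{equation}
\end{enumerate}
\end{theorem}

Thus all convex solutions of $\det D^2u=y^2+k(x)$ are $C^2$ if and only if $b\le2a$. No symmetry is assumed in (i). Taking $a$ large in (ii) gives examples with $f$ in any Gevrey class of order greater than one. By \eqref{osc}, the function $v=u_y$ is then a Lipschitz solution of $Lv=2y$ whose gradient is discontinuous.

The method of (ii) also applies to closed surfaces.

\begin{theorem}[Weyl's problem with one degenerate point]\label{weyl}
There is a $C^\infty$ metric on $S^2$ whose Gauss curvature is positive except at one point $o$, and which has no $C^2$ isometric immersion in $\R^3$. Its convex $C^{1,1}$ embedding is strictly convex and smooth away from $o$. At $o$, the mean curvature has lower limit zero and positive upper limit.
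\end{theorem}

In view of \cite{SR}, the point of Theorem~\ref{weyl} is that a single zero of the curvature suffices. We do not prove an analogue of Theorem~\ref{main}(i) for Weyl's problem.

Here is an informal explanation of the factor $2$. For a borderline solution, the section of height $H$ at the origin extends to distance $r_+\approx|\log H|^{-1/a}$ on the right and $r_-\approx|\log H|^{-1/b}$ on the left. In the middle of the section, $w=1/u_{yy}$ has size $1/r_-$. It decreases roughly linearly towards the right end, so this scale contributes about $r_+/r_-^2$ to $w$ at the origin. If $b\le2a$, the contributions add up to infinity, and $D^2u$ tends to zero. If $b>2a$, they are summable, so $w$ stays bounded on the right although it is unbounded on the left.

Throughout, $Q=[-\rho,\rho]^2$ with $\rho\le1$. We normalize solutions by $u(0)=0$, $Du(0)=0$, and write
\[
q=u_y,\qquad \mu(x)=\min_{|y|\le\rho}u(x,y),\qquad S_H=\{u\le H\}.
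\]
The letters $c,C$ denote positive constants that are independent of the scale under consideration, and $A\approx B$ means $cA\le B\le CA$.

\subsection{Key estimates}
The first ingredient gives $C^2$ regularity from the shape of one section. It holds for any smooth density with an isolated zero.

\begin{theorem}[One thin section suffices]\label{thin}
Let $f$ be smooth in a disc $B$ centered at $0$ and positive in $B\setminus\{0\}$, with
\begin{equation}\label{fN}
|D^2f|\le N,\qquad |Df|^2\le Nf .
\end{equation}
There is $c_1=c_1(N)>0$ with the following property. Let $u$ be a convex solution of \eqref{MA} in $B$. Suppose that a section $S_H\Subset B$ projects onto an interval of length $r$ of the $x$-axis, that its vertical chords have length at most $\delta$, and that $r\delta^2\le c_1H$. Then $u\in C^2(B)$.
\end{theorem}

Condition \eqref{fN} holds locally for every smooth $f\ge0$.

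The second ingredient produces singular solutions. Let $b>2a$ and fix $b'\in(2a,b)$. Let $\cS=\cS(N,\rho)$ be the class of normalized convex functions $u\in C^{1,1}(Q)\cap C^3(Q\setminus\{0\})$ that are even in $y$ and satisfy $D^2u\le NI$, and for which $f=\det D^2u$ satisfies, away from the origin,
\begin{gather}
N^{-1}y^2\le f\le N\big(y^2+f(x,0)\big),\qquad f_y\le N\big(y+f|u_{xy}|\big)\ \text{ for }y>0,\label{S1}\\
N^{-1}\exp(-Nx^{-a})\le f(x,0)\le Nx^2,\qquad f(-x,0)\le N\exp(-x^{-b}/N)\quad\text{for }x>0.\label{S2}
\end{gather}
We call $u\in\cS$ \emph{flat} if
\begin{equation}\label{flat}
u(-r,0)\le\e(r):=\exp(-r^{-b'})
\end{equation}
for all sufficiently small $r>0$.

\begin{theorem}[Singular solutions on paths]\label{path}
Let $u_t\in\cS$, $0\le t\le1$, depend continuously on $t$ in $C^2_{loc}(Q\setminus\{0\})$. If $u_0$ is flat and $u_1$ is not, then $u_t$ satisfies \eqref{osc} for some $t\in[0,1)$.
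\end{theorem}

Several of our tools are classical. We use the partial Legendre transform, as in \cite{G2,DS,WZ}, and a variant of Pogorelov's computation (compare \cite{G1}). We also use the doubling of variables of Kruzhkov and of Ishii and Lions \cite{IL}.

Section~\ref{s2} contains two growth estimates. In Section~\ref{s3} we bound $u_{yy}$ from above and below and prove Theorem~\ref{thin}. Theorem~\ref{main}(i) is proved in Section~\ref{s4}, and Theorem~\ref{path} in Section~\ref{s5}. Section~\ref{s6} deduces Theorems~\ref{main}(ii) and~\ref{weyl}.

\section{Growth estimates}\label{s2}

In this section $u\ge0$ is convex and $C^{1,1}$ in $Q$, and $C^2$ away from the origin. We write $f=\det D^2u$.

\begin{lemma}[Transversal growth]\label{area}
Assume $f\ge y^2/N$. If $T\subset Q$ is compact and convex, then $|T|\max_T|y|\le C(N)\max_Tu$.
\end{lemma}

\begin{proof}
Let $Y=\max_T|y|$. Shrink the John ellipse of $T$ by the factor $1/4$ towards a point of $T$ where $|y|=Y$. This gives an ellipse $E\subset T$ with $|E|\ge c|T|$ on which $f\ge Y^2/(4N)$. In $E$, the function $u$ lies below the convex quadratic that has Hessian determinant $Y^2/(4N)$ and equals $\max_Tu$ on $\partial E$. Evaluating at the center gives $0\le\max_Tu-c|E|Y$.
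\end{proof}

\begin{lemma}[Propagation of smallness]\label{prop}
Let $I\subset J\subset[-\rho,\rho]$ be intervals, and let $m,\e>0$ and $|J|\le\Lambda\min(|I|,m)$. Let $g\in C^2(J)$ be convex with $0\le g\le\e$. Assume that $\mu\le\e$ on $I$, and that
\[
u\ge my^2-\e,\qquad f\le Ny^2+mg''(x)\qquad\text{in }J\times[-\rho,\rho].
\]
There is $C=C(N,\Lambda)$ such that $\mu\le C\e$ on $J$, provided $C\e<m\rho^2$.
\end{lemma}

\begin{proof}
The function
\[
\nu(x)=\min\Big\{\tfrac12m\rho^2,\ \e+\min_{|y|\le\rho}\big(u(x,y)-\tfrac12my^2\big)\Big\}
\]
is nonnegative and semiconcave, and $\nu\le2\e$ on $I$. Where $\nu(x)<m\rho^2/2$, a minimizing $y$ satisfies $my^2/2\le\nu(x)$. Hence $|y|<\rho$ and $\mu(x)\le2\nu(x)$. If moreover $x\ne0$ and $\nu$ is twice differentiable at $x$, then $D^2u(x,y)\ge\operatorname{diag}(\nu''(x),m)$. Therefore
\[
m\nu''\le f\le 2N\nu/m+mg''.
\]
It follows that $\tilde\nu=\nu+\e-g\ge\nu$ satisfies $\tilde\nu''\le2Nm^{-2}\tilde\nu$ almost everywhere in $J$, and by semiconcavity also in the sense of distributions. Since $0\le\tilde\nu\le3\e$ on $I$, its one-sided derivatives at the midpoint of $I$ are at most $C\e/|I|$ in absolute value. Gronwall's inequality gives $\tilde\nu\le C\e$ on $J$. By the smallness assumption, $\nu<m\rho^2/2$ on $J$, and so $\mu\le2\nu\le C\e$.
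\end{proof}

\section{Pointwise second derivative estimates}\label{s3}

In the next two lemmas $u$ is smooth and convex, $f>0$, and \eqref{fN} holds. We shall often use the identities
\begin{equation}\label{ident}
Lu=2f,\qquad Lq=f_y,\qquad \Phi^{ij}q_iq_j=fu_{yy}.
\end{equation}
We also use $x$ and $p=q(x,y)$ as coordinates. In these coordinates we write $y=z(x,p)$, $u=U(x,p)$ and $w=z_p=1/u_{yy}$. The functions $f,f_y,f_{yy}$ are evaluated at $(x,z(x,p))$. Put $P=\partial_{xx}+f\partial_{pp}$. The partial Legendre transform $pz-U$ has $p$-derivative $z$ and is annihilated by $P$. Differentiating, we find
\begin{equation}\label{leg}
\begin{gathered}
Pz=-f_yw^2,\qquad U_p=pw,\qquad PU=2fw-pf_yw^2,\\
Pw+3f_yww_p=-f_{yy}w^3 .
\end{gathered}
\end{equation}

\begin{lemma}[Upper bound]\label{upper}
Let $l$ be affine and $v=l-u$. Assume that $\Omega=\{v>0\}$ is compactly contained in the domain of $u$ and projects onto an interval of length at most $r$ of the $x$-axis. Let $h=\sup_\Omega v$ and $\Gamma=\sup_\Omega|v_y|$. Then
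\[
v^2u_{yy}\le C(N)\,(h\Gamma^2+h^2r)\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
We may assume $|x|\le r$ in $\Omega$. Put $\kappa=u_{yy}$ and $X=\partial_x-(u_{xy}/\kappa)\partial_y$. Then $Xv_y=0$, and $\Phi^{ij}\psi_i\psi_j=\kappa(X\psi)^2+f\psi_y^2/\kappa$ for every $\psi$. Differentiating \eqref{MA} twice in $y$ gives $L\kappa=f_{yy}+2(\Phi^{ij}\kappa_i\kappa_j-f_y\kappa_y)/\kappa$. By \eqref{fN} and \eqref{ident},
\[
L\log\kappa\ge\kappa(X\log\kappa)^2-\frac{2N}\kappa,\qquad
L\frac{v_y^2}{\Gamma^2}\ge\frac{f\kappa}{\Gamma^2}-\frac N\kappa .
\]
Consider a maximum point of $Z=\log\kappa+2\log v+v_y^2/\Gamma^2+x^2/(8r^2)$. There $X\log\kappa=-2X\log v-x/(4r^2)$, whence $(X\log\kappa)^2-2(X\log v)^2\ge-1/(16r^2)$. Thus
\[
0\ge LZ\ge\frac{3\kappa}{16r^2}-\frac{3N}\kappa+f\Big(\frac\kappa{\Gamma^2}-\frac4v-\frac{2\Gamma^2}{\kappa v^2}\Big).
\]
So either $\kappa\le4\sqrt Nr$ or $\kappa v\le5\Gamma^2$ at this point, and the lemma follows.
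\end{proof}

\begin{lemma}[Lower bound]\label{lower}
Let $u(0)=0$ and $Du(0)=0$. Assume that $S_h$ is compact, lies in $\{|x|\le r\}$, and has vertical chords of length at most $\delta$. If $\eta:=N(r\delta^2/h)^2$ is smaller than an absolute constant, then $u_{yy}(0)\ge10^{-6}h/\delta^2$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u(rx,\delta y)/h$, we may assume that $r=\delta=h=1$, and that $|f_{yy}|\le\eta$ and $f_y^2\le\eta f$. Constants in this proof are absolute. We consider pairs of points $(x,p)$ and $(x,\bar p)$ with $d=\bar p-p\ge0$. A bar denotes evaluation at the second point. Set $M=10^6$ and
\[
T=U+\bar U+M(p^2+\bar p^2),\qquad \Theta=M(d-d^{3/2})+2T^{3/4},\qquad \varphi(x)=1-x^2/16 .
\]
We claim that $\bar z-z\le\varphi\Theta$ on $\{T\le1\}$. Taking $x=p=0$ and letting $\bar p\to0$ then gives $w(0,0)\le M$, as required.

Suppose that $s=\max_{\{T\le1\}}\big((\bar z-z)/\varphi-\Theta\big)$ is positive. At a maximum point $d>0$. Also $T<1$ there, because $\bar z-z\le1$. Put $\gamma=\frac32T^{-1/4}$. We have $|p|,|\bar p|\le10^{-3}T^{1/2}$ and $d^{-1/2}\ge26\,T^{-1/4}$. The first order conditions in $\bar p$ and $p$ are
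\[
\bar w=\varphi\big[M(1-\tfrac32d^{1/2})+\gamma\bar p(\bar w+2M)\big],\qquad
w=\varphi\big[M(1-\tfrac32d^{1/2})-\gamma p(w+2M)\big].
\]
They imply $w,\bar w\le2M$ and $|\bar w-w|\le CT^{1/4}$. The second order condition in $x$ gives
\begin{align*}
\bar z_{xx}-z_{xx}&\le-\tfrac18(\Theta+s)+3\varphi'T^{-1/4}T_x-\tfrac38\varphi T^{-5/4}T_x^2+\varphi\gamma T_{xx}\\
&\le-\tfrac1{14}(\Theta+s)+\varphi\gamma T_{xx},
\end{align*}
because the two middle terms add up to at most $6\varphi'^2T^{3/4}/\varphi\le\Theta/20$. The second order conditions in $\bar p$ and $p$ give
\[
\bar z_{pp}\le\varphi\big(-\tfrac34Md^{-1/2}+\gamma T_{\bar p\bar p}\big),\qquad
-z_{pp}\le\varphi\big(-\tfrac34Md^{-1/2}+\gamma T_{pp}\big).
\]
Multiply these by $\bar f$ and $f$, respectively, and add the three inequalities. Using \eqref{leg} and $\varphi(-\frac34Md^{-1/2}+6M\gamma)\le-T^{-1/4}$, we obtain
\[
\tfrac1{14}(\Theta+s)+(f+\bar f)T^{-1/4}\le \bar f_y\bar w^2-f_yw^2-\varphi\gamma\big(pf_yw^2+\bar p\bar f_y\bar w^2\big).
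\]
The right hand side is at most
\[
C\eta(\bar z-z)+C\sqrt{\eta(f+\bar f)}\,T^{1/4}\le C\sqrt\eta\,\big(\Theta+s+(f+\bar f)T^{-1/4}\big),
\]
since $\bar z-z\le\Theta+s$ and $T^{3/4}\le\Theta$. This is impossible when $\eta$ is small.
\end{proof}

We apply these lemmas through the following approximation. Let $f$ be smooth and positive except at $0$, and let $u$ be a convex solution of \eqref{MA}. In the plane, a positive lower bound on the density forces strict convexity \cite[Theorem 2.19]{F}. Hence $u$ is strictly convex, and it is smooth away from $0$ by interior regularity \cite{F}. On a slightly smaller disc, let $u^n$ be the smooth convex solution of $\det D^2u^n=f+1/n$ with boundary values $u$.

By \cite{GTW}, the solution of the Dirichlet problem on a disc, with $C^{3,1}$ boundary values and a nonnegative $C^{1,1}$ right hand side, is bounded in $C^{1,1}$ in terms of the corresponding norms of the data. So the Hessians $D^2u^n$ are uniformly bounded and $u^n\to u$ in $C^1$. By the Evans--Krylov and Schauder estimates, the convergence is locally smooth away from $0$. We subtract from each $u^n$ its tangent plane at $0$.

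\begin{proof}[Proof of Theorem~\ref{thin}]
For large $n$, the section of $u^n$ of height $H/2$ at any point of a fixed small neighborhood of $0$ is contained in $S_H$. If $c_1$ is small, Lemma~\ref{lower} gives $u^n_{yy}\ge c$ in that neighborhood, uniformly in $n$. By \eqref{fN} and \eqref{leg}, the function $w=1/u^n_{yy}$ then satisfies
\[
|Pw|\le C_0(fw_p^2+1)
\]
near $(x,p)=0$, where $f$ now stands for $f+1/n$.

Fix a small square $|x|,|p|\le s$. Let $\Omega(d)=C_0^{-1}\log(1+Ad)$, so that $\Omega''=-C_0\Omega'^2$, and consider
\[
Z=w(x,\bar p)-w(x,p)-\Omega(|\bar p-p|)-2C_0(s^2-x^2).
\]
Uniformly in $n$, the function $w$ is bounded in the square and Lipschitz near its boundary. So there is $A=A(s)$, independent of $n$, such that $Z\le0$ whenever one of the two points lies on the boundary. At a positive interior maximum we would have $p\ne\bar p$, $|w_p|=|\bar w_p|=\Omega'$, and
\[
-C_0(f+\bar f)\Omega'^2-2C_0\le Pw(x,\bar p)-Pw(x,p)\le(f+\bar f)\Omega''-4C_0 .
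\]
This is impossible, so $Z\le0$.

Let $n\to\infty$, and fix $p_1\in(0,s)$ with $\Omega(2p_1)\le s^2$. Then $|w(x,p)-w(x,p_1)|\le Cs^2$ for $|p|\le p_1$, while $w(\cdot,p_1)$ is continuous. Thus the oscillation of $w$ at the origin is at most $Cs^2$. Since $s$ is arbitrary, $u_{yy}$ has a limit at $0$.

Finally, $u^n_{ee}\ge c/2$ for all directions $e$ close to $(0,1)$, so the same argument applies to $u_{ee}$. Three such directions determine $D^2u$, which therefore has a limit at $0$.
\end{proof}

\section{$C^2$ regularity when $b\le2a$}\label{s4}

Let $G''=k$ and $G(0)=G'(0)=0$. For small $x>0$ we have $G'\approx x^{1+a}k$ and $G\approx x^{2+2a}k$. The same holds for $|G'|$ and $G$ when $x<0$, with $|x|$ and $b$ in place of $x$ and $a$. Hence, for small $x\ne0$,
\begin{equation}\label{G}
\begin{gathered}
k\le G^{2/3},\qquad G(x)+|G'(x)|\le x^2G(4x/3),\\
|x|\le C|\log G|^{-1/b},\qquad G/|G'|\ge c|\log G|^{-1-1/a}.
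\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Note that $f_{yy}(0)>0$. After shrinking $Q$ and increasing $N$, we may assume that $f_{yy}\ge0$, that \eqref{fN} holds, and that $D^2u^n\le NI$. For small $x$, the second derivative of $\min_yu^n(x,y)$ is $(f+1/n)/u^n_{yy}\ge k/N^2$. So near the origin
\begin{equation}\label{uG}
u^n\ge G(x)/N^2,\qquad u\ge G(x)/N^2 .
\end{equation}
Suppose that $u$ is not $C^2$. We shall show that $D^2u\to0$ at the origin, which is a contradiction.

\emph{Step 1: the shape of the sections.} For small $H$, let $r=r(H)$ be the length of the projection of $S_H$ on the $x$-axis, and let $Y=Y(H)=\max_{S_H}|y|$. Both tend to $0$ with $H$. Let $\delta\le2Y$ be the length of the longest vertical chord, so that $|S_H|\ge r\delta/2$. Lemma~\ref{area} gives $r\delta Y\le CH$. On the other hand, the hypothesis of Theorem~\ref{thin} must fail, and it must also fail with $x$ and $y$ interchanged. So $r\delta^2\ge cH$ and $Yr^2\ge cH$. Together with the $C^{1,1}$ bound, \eqref{G} and \eqref{uG}, this yields
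\begin{equation}\label{shape}
rY^2\approx H\approx |S_H|Y,\qquad Yr^2\ge cH,\qquad c\sqrt H\le r\le C|\log H|^{-1/b}.
\end{equation}

\emph{Step 2: $u_{xx}\to0$.} Let $\xi=Du(\zeta)$ with $\zeta\in S_H$. Let $0\le\theta\le1/2$ and $|s|<H/(4Y(2H))$. If we subtract from $u$ the linear function with gradient $\theta\xi+(0,s)$, then by convexity the result is larger on $\partial S_{2H}$ than at $\zeta$. Hence all these vectors lie in $Du(S_{2H})$, and
\[
\frac{|\xi_1|H}{4Y(2H)}\le\int_{S_{2H}}f .
\]
Since $S_{2H}\subset2S_H$, it follows from \eqref{G}--\eqref{shape} that
\[
\max_{S_H}|u_x|\le C\max_{S_{2H}}f\le C(Y^2+H^{2/3}).
\]
Moreover $Y^4\le CH^2/r^2\le CHY$. Apply Lemma~\ref{upper} on $\{u^n<H/2\}$, with $x$ and $y$ interchanged, and let $n\to\infty$. We get $\limsup_0u_{xx}\le C(Y+H^{1/3})$. Now let $H\to0$.

It remains to show that $u_{yy}\to0$. Put
\[
\omega_n(H)=\min_{S_H}\frac1{u^n_{yy}},\qquad \omega(H)=\liminf_{n\to\infty}\omega_n(H).
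\]
The function $\omega$ does not decrease as $H$ decreases. It suffices to show that it is unbounded, so assume $\omega\le\omega_\infty<\infty$. From now on constants may depend on $\omega_\infty$. In Steps 3--5 we fix a small $H$ and take $n$ large in terms of $H$. The notation of \eqref{leg} refers to $u^n$. Since $f_{yy}\ge0$,
\begin{equation}\label{super}
Pw+3f_yww_p\le0 .
\end{equation}
Put $\sigma=H/Y$, so that $\sigma\approx rY$ and $\sigma^2\approx rH$. Let $I$ be the middle half of the projection of $S_H$. If $x\in I$, then $4x/3$ lies in that projection. So \eqref{G} and \eqref{uG} give
\begin{equation}\label{mid}
G\le rH,\qquad |G'|\le H\qquad\text{on }I .
\end{equation}

\emph{Step 3: a place where $w$ is large.} We claim that there are $x_0\in I$ and $p_1$ with $|p_1|\approx\sigma$ such that
\begin{equation}\label{spot}
w(x_0,p)\ge c_2/r\qquad\text{for }|p-p_1|\le c_2\sigma .
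\end{equation}
Rescale to $u^n(rx,Yy)/H$. By \eqref{shape}, the part of the rescaled $S_H$ lying over $I$ contains a disc of radius $c$ on which $|y|\ge c$. On this disc the rescaled function is bounded, and its Hessian determinant is at least $c$. By planar strict convexity and compactness, its sections of some fixed height $c$ at points of the concentric half disc lie in the concentric three-quarter disc. There the gradient is bounded. Lemma~\ref{upper} now gives $u^n_{yy}\le C(H/Y^2+r)\le Cr$ at the points corresponding to the half disc. Along its vertical diameter, $|u^n_y|\le C\sigma$, and $u^n_y$ varies by at least $c\sigma$ because of the inclusion of sections just obtained. Choosing a subinterval of these values away from $0$ proves \eqref{spot}.

\emph{Step 4: transport in $x$.} Let $h=8(\omega_\infty+1)p_1^2$, so that $h\approx rH$. Choose a constant $A\ge1$ with $2N^2h\le ArH$, and set
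\[
J=[x_-,x_+]=\{x:\ |x|\le2r,\ G(x)\le ArH\}\supset I .
\]
If $|x|\le2r$ and $|y|\ge14Y$, the convex hull of $S_H$ and $(x,y)$ has area at least $r|y|/4$. So Lemma~\ref{area} and \eqref{shape} give $u\ge my^2-CH$ on $J\times[-\rho,\rho]$, with $m=cr$. Apply Lemma~\ref{prop} with $g=NG/m$ and $\e=CH$. Its smallness condition holds because $H/r\approx Y^2\to0$. We obtain $\mu\le CH$ on $J$.

For $x\in J$, the minimum of $u(x,\cdot)$ is thus attained in $|y|\le CY$, and convexity gives
\[
my^2-CH\le u\le CH+|u_y|(|y|+CY).
\]
Hence $|y|\le CY$ and $u\le C_3H$ at all points corresponding to the rectangle $x\in J$, $|p-p_1|\le c_2\sigma$. We take $C_3\ge1$. Put $\omega_*=\min(\omega_n(C_3H),\omega_\infty)$. In the rectangle,
\[
w\ge\omega_*,\qquad F:=\frac f{(c_2\sigma)^2}\le CV,\qquad\text{where } V(x)=\frac1{r^2}+\frac{k(x)}{\sigma^2}.
\]
Let $\varphi$ solve $\varphi''=\Lambda V\varphi$ on $[x_0,x_+]$ with $\varphi(x_0)=1$ and $\varphi(x_+)=0$. Let $\chi(s)=(1-s^2)^4$, and set
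\[
\psi=\omega_*+\frac{c_2}r\,\varphi(x)\,\chi\Big(\frac{p-p_1}{c_2\sigma}\Big).
\]
By \eqref{spot}, $w\ge\psi$ on the boundary of the part of the rectangle where $x\ge x_0$. At a negative interior minimum of $w-\psi$ we have $w\le C/r$. So \eqref{super} and \eqref{fN} give
\[
0\ge\Lambda V\chi+F\chi''-\frac Cr\sqrt F\,|\chi'|
\ge\Lambda V\chi+F\Big(\chi''-\frac{\chi'^2}{2\chi}\Big)-\frac{C\chi}{r^2}.
\]
Since $\chi''-\chi'^2/(2\chi)=8(1-s^2)^2(3s^2-1)\ge-C\chi$, this is impossible for a large constant $\Lambda$. Thus $w\ge\psi$.

By \eqref{mid} and the definition of $J$, we have $\int_{x_0}^{x_+}(x_+-x)V\,dx\le C$. Gronwall's inequality for $\varphi(x)/(x_+-x)$ gives $1=\varphi(x_0)\le Cr|\varphi'(x_+)|$. By convexity, $\varphi(x)\ge c(x_+-x)/r$. The same argument applies on $[x_-,x_0]$, and we conclude that
\begin{equation}\label{line}
w(x,p_1)\ge\omega_*+c\,r^{-2}\dist(x,\partial J)\qquad\text{for }x\in J .
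\end{equation}

\emph{Step 5: transport in $p$.} Put $T=|\log H|$. On $\{u^n\le h\}$ we have $|x|\le r$ and $G\le ArH/2$. By the convexity of $G$ and \eqref{G}, it follows that $\dist(x,\partial J)\ge c\min(r,T^{-1-1/a})$ there. So \eqref{line} gives $w\ge\omega_*+\lambda$ on $\{U\le h,\ p=p_1\}$, where
\[
\lambda=c\min\big(1,\ T^{-1-1/a}r^{-2}\big)\le1 .
\]
On $D=\{U\le h,\ |p|\le|p_1|\}$ consider
\[
\psi=\omega_*+\lambda\Big(\frac14\Big(1+\frac p{p_1}\Big)^2-\frac Uh+C_4(x^2-r^2)\Big).
\]
Then $w\ge\psi$ on $\partial D$. At a negative interior minimum of $w-\psi$ we have $w\le\omega_\infty+1$. By \eqref{leg}, \eqref{super} and the choice of $h$,
\[
0\ge\frac{P\psi+3f_yw\psi_p}\lambda\ge\frac f{4p_1^2}-\frac{C\sqrt f}{|p_1|}+2C_4 .
\]
This is impossible for a large constant $C_4$, so $w\ge\psi$ in $D$. Since $p^2\le2NU$, we obtain $w\ge\omega_*+\lambda/10$ on $S_{crH}$. Letting $n\to\infty$ gives
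\begin{equation}\label{gain}
\omega(crH)\ge\omega(C_3H)+c\min\big(1,\ T^{-1-1/a}r^{-2}\big).
\end{equation}

\emph{Step 6: summation over scales.} Since $\omega$ is monotone and bounded, the last term in \eqref{gain} tends to $0$ with $H$. Hence $r\ge T^{-1-1/a}$ for small $H$. By \eqref{shape} and the assumption $b\le2a$, we also have $T^{-1-1/a}r^{-2}\ge c/T$.

Take $H_j=\exp(-Ej\log j)$ with a constant $E>1+1/a$. For large $j$ we have $C_3H_{j+1}\le c\,r(H_j)H_j$, so \eqref{gain} gives
\[
\omega(C_3H_{j+1})\ge\omega(C_3H_j)+\frac c{j\log j}.
\]
The series $\sum1/(j\log j)$ diverges, which contradicts $\omega\le\omega_\infty$.
\end{proof}

\section{Flat solutions when $b>2a$}\label{s5}

In this section $u\in\cS$. By symmetry, $\mu(x)=u(x,0)$, $q\ge0$ for $y\ge0$, and $q=u_{xy}=0$ on the $x$-axis. In particular $\mu''=f/u_{yy}$ on that axis. So \eqref{S2} shows that
\begin{equation}\label{suff}
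u\text{ is flat if }q\ge cy\text{ at all points near the origin with }y\ge0 .
\end{equation}
Lemma~\ref{area}, applied to the triangle with vertices $(-r,0)$, $(0,0)$ and $(x,y)$, gives
\begin{equation}\label{quad}
u(x,y)\ge c_0ry^2-\mu(-r)\quad\text{in }Q,\qquad 0<r\le\rho,
\end{equation}
with $c_0=c_0(N)\le1/2$. We fix $\gamma\in(2,3)$ and $\beta$ with $a\gamma<\beta<b'$. We also fix $\ell\ge2$ with $\ell^\beta\ge4$.

\begin{lemma}\label{closed}
There is $r_0>0$, independent of $u$ and $\rho$, such that every flat $u\in\cS$ satisfies \eqref{flat} for all $r\le\min(r_0,\rho)$.
\end{lemma}

\begin{proof}
It suffices to show that \eqref{flat} for $r$ implies \eqref{flat} for $R=\ell r$, whenever $R\le\min(r_0,\rho)$. For $-R\le x\le0$ we have $f\le Ny^2+\kappa$, where $\kappa=N^2\exp(-R^{-b}/N)$. By \eqref{quad}, Lemma~\ref{prop} applies for small $R$ with
\[
I=[-r,0],\quad J=[-R,0],\quad m=c_0r,\quad g=\kappa x^2/(2m),\quad \e=\e(r)+\kappa .
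\]
Here the smallness condition holds because $\rho\ge R$. We get $\mu(-R)\le C(\e(r)+\kappa)$. This is at most $\e(R)$ for small $R$, since $\ell>1$ and $b>b'$.
\end{proof}

\subsection{Two maximum principles}
Since $f\le N^2$, condition \eqref{S1} gives $f_y\le N^3(y+|u_{xy}|)$ for $y>0$. The next lemma uses no other property of $f$.

\begin{lemma}[Comparison]\label{comp}
Let $w=w(x)>0$ satisfy
\begin{equation}\label{ode}
-w''>N^3(w^3+w|w'|).
\end{equation}
Then $q-y/w(x)$ has no interior local minimum in $\{y>0\}$.
\end{lemma}

\begin{proof}
At such a point, $u_{yy}=1/w$ and $u_{xy}=-yw'/w^2$. Hence $f_y=Lq\ge L(y/w)=-yw''/w^3$. On the other hand, $f_y\le N^3y(1+|w'|/w^2)$. This contradicts \eqref{ode}.
\end{proof}

The second lemma removes an additive error from a lower bound for $q$, at almost no cost in the constant.

\begin{lemma}[Hopf type estimate]\label{hopf}
Let $\tau>0$ be an interior point of $J=[x_-,x_+]\subset(-\rho,\rho)$. Let $v$ be $u$ minus its tangent plane at $(\tau,0)$. Let $W\ge1$, $p>0$ and $0<\theta\le1/20$ satisfy
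\begin{equation}\label{small}
4NW^2|J|^2\le\theta,\qquad N^2Wp<\theta,\qquad 2Wp<\rho .
\end{equation}
Assume that $v(x_\pm,0)\ge Wp^2$, and that
\[
y\le W(q+\theta p)\quad\text{in }D=\{x\in J,\ 0\le y\le\rho,\ q\le p\}.
\]
Then $y\le(1+20\theta)Wq$ on $D\cap\{x=\tau\}$.
\end{lemma}

\begin{proof}
The hypotheses show that $D$ does not meet $\{y=\rho\}$. Put $\Lambda=8NW^2$ and
\begin{gather*}
\zeta(x)=1+\tfrac12\Lambda(x-\tau)^2,\qquad \Psi(q)=(1+15\theta)Wq-12\theta Wq^2/p,\\
Z=y\zeta(x)-\Psi(q)-2\theta v/p .
\end{gather*}
In $D$ we have $1\le\zeta\le1+\theta$, $\zeta'^2\le2\theta\Lambda$, $\Psi(q)\ge(1+3\theta)Wq$ and $W/2\le\Psi'\le2W$. It follows that $Z\le0$ where $y=0$, where $q=p$, and where $x=x_\pm$.

At an interior maximum of $Z$ we would have
\[
\zeta=\Psi'u_{yy}+2\theta q/p,\qquad y\zeta'=\Psi'u_{xy}+2\theta v_x/p .
\]
In particular $u_{yy}\ge9/(20W)$. By convexity, $(x-\tau)v_x\ge v-yq\ge-yq$. Therefore
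\[
L(y\zeta)=\Lambda yu_{yy}-2\zeta'u_{xy}\ge\frac{\Lambda y}{\Psi'}(1-10\theta)\ge2NWy .
\]
Using \eqref{ident}, \eqref{S1} and \eqref{small}, we find
\[
LZ=L(y\zeta)-\Psi'f_y+\frac{24\theta W}pfu_{yy}-\frac{4\theta}pf\ge f\Big(\frac{6\theta}p-2N^2W\Big)>0,
\]
a contradiction. So $Z\le0$ in $D$. On $x=\tau$ we have $v\le yq$, and hence $(1-2\theta)y\le(1+15\theta)Wq$. This implies the lemma.
\end{proof}

\subsection{A lower bound on the right half-axis}

\begin{lemma}\label{right}
If $u\in\cS$ is flat, then $\limsup_{x\to0^+}u_{yy}(x,0)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the intervals.} For small $r$ put $s=\exp(-r^{-\beta})$ and $h=sr^\gamma$. Since $\mu''\ge f(x,0)/N$ and $\beta>a\gamma$, condition \eqref{S2} gives $\mu(r^\gamma)\ge2h$. So there is $\tau\in(0,r^\gamma)$ with $\mu'(\tau)=s$. Let $v$ be $u$ minus its tangent plane at $(\tau,0)$. This plane lies below $sx$, so $v(\pm r^\gamma,0)\ge h$. Define $x^+\in(\tau,r^\gamma]$ by $v(x^+,0)=h$. Since $\e(r)\le h$,
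\begin{equation}\label{mu2h}
\mu\le2h\quad\text{on }[-r,x^+].
\end{equation}
Take $r_j=\ell^{-j}r_*$ for $j\ge0$, with $r_*$ small, and denote the corresponding objects by $s_j,h_j,\tau_j,v_j,x_j^+$. From $\mu''\le N$ we get $\mu(\tau_j)\ge s_j^2/(2N)$. Also $s_{j+1}\le s_j^4$. Hence $v_{j+1}(\tau_j,0)\ge h_{j+1}$, and so
\begin{equation}\label{nest}
x^+_{j+1}\le\tau_j .
\end{equation}

\emph{Step 2: the barriers.} Let $\theta_0=1/20$, and $\theta_j=r_j^{(\gamma-2)/2}$ for $j\ge1$. Define
\[
W_0=\frac{1200}{c_0r_*},\qquad W_{j+1}=(1+22\theta_j)W_j,\qquad p_j=\sqrt{h_j/W_j}.
\]
If $r_*$ is small, then $W_j\le3W_0=M/r_*$ for all $j$, where $M=3600/c_0$. With a small constant $\vartheta\in(0,1)$, put
\[
\chi_j(x)=\frac M{r_j}\Big(1-\exp\frac{x+r_j^\gamma}{\vartheta r_j}\Big),\qquad w_j=W_{j+1}+\chi_j\qquad\text{on }[-\vartheta r_j,r_j^\gamma].
\]
We have $w_j\le2M/r_j$, $|w_j'|\le2M/(\vartheta r_j^2)$ and $-w_j''\ge M/(3\vartheta^2r_j^3)$. Thus we can fix $\vartheta=\vartheta(N)$ so that $w_j$ satisfies \eqref{ode} for all small $r_*$.

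Let $\chi_j^+$ be the positive part of $\chi_j$. It vanishes for $x\ge-r_j^\gamma$, and $\chi_j^+\le\chi_{j+1}^+$. For $|x|\le r_j^\gamma$ we have $|\chi_j|\le Cr_j^{\gamma-2}\le\theta_j$; this is where $\gamma>2$ is used. Consequently
\begin{equation}\label{wj}
(1+21\theta_j)W_j+\chi_j^+\le w_j\le W_{j+1}+\chi_j^+,\qquad w_j(-\vartheta r_j)\ge\frac1{c_0r_j}.
\end{equation}

\emph{Step 3: the induction.} We claim that, for all $j\ge0$,
\begin{equation}\label{ind}
y\le(W_j+\chi_j^+)q+\theta_jW_jp_j\quad\text{in }E_j=\{-\vartheta r_j\le x\le x_j^+,\ y\ge0,\ q\le p_j\}.
\end{equation}
Let $m_j=c_0r_j$. By convexity, \eqref{quad} and \eqref{mu2h}, we have $yq\ge u-\mu\ge m_0y^2-3h_0$ in $E_0$. Hence $y\le q/m_0+\sqrt{3h_0/m_0}$. Since $\sqrt{3h_0/m_0}=\theta_0W_0p_0$, this gives \eqref{ind} for $j=0$.

Assume \eqref{ind} for some $j$. For small $r_*$, the set $E_j$ stays below $y=\rho$, and \eqref{small} holds for $W_j,p_j,\theta_j$ and $J=[-r_j^\gamma,x_j^+]$. Lemma~\ref{hopf} gives
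\begin{equation}\label{tau}
y\le(1+20\theta_j)W_jq\quad\text{on }E_j\cap\{x=\tau_j\}.
\end{equation}
Consider the boundary of $E_j\cap\{x\le\tau_j\}$. By \eqref{wj}, \eqref{ind} and \eqref{tau}, we have $q\ge y/w_j$ where $y=0$, where $q=p_j$, and where $x=\tau_j$. On $x=-\vartheta r_j$, flatness and \eqref{quad} give $yq\ge m_jy^2-2\e(r_j)$. Together with $q\ge0$, this implies
\[
q\ge m_jy-\sqrt{2m_j\e(r_j)}\ge y/w_j-\sqrt{\e(r_j)}
\]
there. By Lemma~\ref{comp}, the inequality $q\ge y/w_j-\sqrt{\e(r_j)}$ holds throughout $E_j\cap\{x\le\tau_j\}$. This set contains $E_{j+1}$ by \eqref{nest}. So in $E_{j+1}$,
\[
y\le(W_{j+1}+\chi_{j+1}^+)q+\frac{2M}{r_j}\sqrt{\e(r_j)} .
\]
Since $b'>\beta$, the last term is at most $\theta_{j+1}W_{j+1}p_{j+1}$ when $r_*$ is small. This proves \eqref{ind} for $j+1$.

Hence \eqref{tau} holds for all $j$. Letting $y\to0$ in it gives $u_{yy}(\tau_j,0)\ge1/(3W_0)$, and $\tau_j\to0$.
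\end{proof}

\subsection{Stability of flatness}

\begin{lemma}\label{open}
Let $u\in\cS$ be flat, with $\liminf_0\Delta u>0$. Then every $\tilde u\in\cS$ that is sufficiently close to $u$ in $C^2_{loc}(Q\setminus\{0\})$ is flat.
\end{lemma}

\begin{proof}
Let $\Delta u\ge2c_*$ near $0$. On the $x$-axis, $u_{xx}u_{yy}=f\to0$. By connectedness, along each half-axis one of $u_{xx}$ and $u_{yy}$ tends to $0$, and the other stays above $c_*$. It is $u_{xx}$ that tends to $0$: on the left by flatness, and on the right by Lemma~\ref{right}. So $\mu(x)=o(x^2)$.

Let $d$ be small and $|x|\le2d$. The triangle with vertices $(-d,0)$, $(0,0)$ and $(x,d)$ contains a disc of radius $d/7$. Since $u\ge0$ and $\Delta u\ge2c_*$, the maximum of $u$ on the triangle is at least $c_*d^2/98$. Hence
\[
q(x,d)\ge\frac{u(x,d)-\mu(x)}d\ge\kappa d,\qquad\kappa:=c_*/200 .
\]
We claim that $q\ge\kappa y$ in $[-d,d]\times[0,d]$. If this fails at $(x_0,y_0)$, then $q-\kappa y+\kappa(x-x_0)^2/d$ has a negative interior minimum in $[x_0-d,x_0+d]\times[0,d]$. At that point $u_{yy}=\kappa$ and $|u_{xy}|\le2\kappa$. Then $\Delta u\le5\kappa+f/\kappa<2c_*$ for small $d$, a contradiction.

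If $\tilde u$ is close to $u$, then $\tilde u_y\ge\kappa y/2$ on the boundary of $[-d,d]\times[0,d]$. The function $w=(2/\kappa)(2-x^2/d^2)\ge2/\kappa$ satisfies \eqref{ode} for small $d$. So Lemma~\ref{comp} gives $\tilde u_y\ge y/w\ge\kappa y/4$ in the rectangle. By \eqref{suff}, $\tilde u$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
By Lemma~\ref{closed}, the set of $t$ for which $u_t$ is flat is closed. Let $t<1$ be its largest element. Lemma~\ref{open} gives $\liminf_0\Delta u_t=0$, and Lemma~\ref{right} gives the other half of \eqref{osc}.
\end{proof}

\section{Construction of the singular solutions}\label{s6}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $u_t$ solve \eqref{DP}. It is even in $y$ by uniqueness. The estimate of \cite{GTW}, applied to $u_t(R\,\cdot)/R^2$, bounds $D^2u_t$ independently of $t$ and of small $R$. By the comparison principle and interior estimates, $u_t$ depends continuously on $t$ in $C^2_{loc}(B_R\setminus\{0\})$. Since $f$ is smooth and even in $y$, we have $|f_y|\le C|y|$. So, after its tangent plane at $0$ is subtracted, $u_t$ belongs to $\cS(N,R/2)$ with $N$ independent of $R$. This subtraction does not change $\partial_yu_t$.

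For $t=0$, comparison gives $u_0\le y^2/2$, with equality on $\partial B_R$. Hence $\partial_yu_0\ge y$ on the upper half circle. For small $R$, the function $w=2-x^2/R^2$ satisfies \eqref{ode}. Lemma~\ref{comp} gives $\partial_yu_0\ge y/2$ in the upper half disc. By \eqref{suff}, the normalized $u_0$ is flat.

For $t=1$, since $f\le CR^2$, comparison gives
\[
\tfrac12x^2-CR^2(R^2-x^2-y^2)\le u_1\le\tfrac12x^2 .
\]
Second differences are unaffected by the normalization, so the normalized $u_1$ satisfies
\[
\mu(-R/2)\ge\mu(-R/2)-2\mu(-R/4)+\mu(0)\ge R^2/16-CR^4>\e(R/2)
\]
for small $R$. By Lemma~\ref{closed}, it is not flat. The result now follows from Theorem~\ref{path}.
\end{proof}

\subsection{Weyl's problem}
We use three known facts.
\begin{enumerate}
\item[(W1)] Every smooth metric on $S^2$ with $K>0$ has a smooth convex isometric embedding in $\R^3$ \cite{N,P}.
\item[(W2)] The mean curvature of this embedding is bounded in terms of the diameter, $\sup K$ and $\sup|\Delta_gK|$; see \cite{GL} or \cite[Theorem 1]{LW}.
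\item[(W3)] Every isometry between closed convex surfaces extends to an isometry of $\R^3$ \cite{P}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Fix $a$ and $b$ with $b>2a$, and let $G$ be as in Section~\ref{s4}.

\emph{Step 1: two smooth surfaces.} Near the origin, the functions
\[
u_0=\tfrac12(1+x^2)y^2+G(x),\qquad u_1=\tfrac12x^2+\tfrac1{12}y^4+\tfrac12k(x)y^2
\]
are smooth, convex and even in $y$, and $\det D^2u_i\approx y^2+k(x)$. We extend their graphs to closed surfaces. Let $\delta$ be small, and let $\mathfrak m(s,t)$ be a regularized maximum. Thus $\mathfrak m$ is smooth, convex and nondecreasing in each variable, $0\le\mathfrak m-\max(s,t)\le\delta^2/8$, and $\mathfrak m=\max(s,t)$ when $|s-t|\ge\delta^2/8$. Put
\[
F_i=\mathfrak m\big(u_i(x,y)-z,\ x^2+y^2+z^2-\delta^2\big),\qquad\Sigma_i=\{F_i=0\}.
\]
Since $F_i$ is convex and $F_i(0,0,\delta/2)<0$, the set $\Sigma_i$ is a smooth closed convex surface. It is symmetric in $y$ and agrees with the graph of $u_i$ near the origin. Where $\mathfrak m_t>0$, the Hessian of $F_i$ is positive definite. Where $\mathfrak m_t=0$, the functions $F_i$ and $u_i-z$ agree to first order and $D^2F_i\ge D^2(u_i-z)$. Hence the curvature of $\Sigma_i$ is positive except at the origin.

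\emph{Step 2: a path of metrics.} By uniformization, write the metric of $\Sigma_i$ as $e^{2\phi_i}g_{S^2}$. After a M\"obius transformation, we may assume the following for both $i$: the symmetry is the reflection in the equator, the origin is a given point $o$ of the equator, and the positive $x$-direction is a given direction of the equator at $o$. Put
\[
\phi_t=(1-t)\phi_0+t\phi_1,\qquad g_t=e^{2\phi_t}g_{S^2}.
\]
The curvature $K_t$ of $g_t$ satisfies
\begin{equation}\label{Kt}
K_te^{2\phi_t}=1-\Delta\phi_t=(1-t)K_0e^{2\phi_0}+tK_1e^{2\phi_1}.
\end{equation}
So $K_t$ is positive except at $o$.

For small $\eta>0$, the metrics $e^{2(1-\eta)\phi_t}g_{S^2}$ have positive curvature. By (W1) and (W2), they have convex embeddings with uniformly bounded principal curvatures. In particular, the enclosed bodies contain a ball of fixed radius tangent at each boundary point. The height functions satisfy the Darboux equation
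\[
\det\nabla^2z=K\det g\,(1-|\nabla z|^2).
\]
On compact subsets of $S^2\setminus\{o\}$, this equation is uniformly elliptic for directions close to the normal. So the embeddings are bounded there in every $C^j$.

Letting $\eta\to0$, we obtain a $C^{1,1}$ isometric immersion $X_t$ of $g_t$ onto the boundary of a convex body. It is a covering map of a sphere, hence an embedding. Normalize it so that $X_t(o)=0$, the surface lies in $z\ge0$, and the chosen direction of the equator and the northward direction at $o$ go to the positive $x$- and $y$-directions. By (W3), $X_t$ is then unique. So it respects the symmetry, and by compactness it depends continuously on $t$, smoothly away from $o$.

\emph{Step 3: the graphs belong to $\cS$.} Over a fixed square $Q$, the surface $X_t(S^2)$ near $0$ is the graph of a normalized convex function $u_t$. It is even in $y$, and $D^2u_t\le NI$. For $t=0,1$ these are the functions of Step 1. The graph coordinates are uniformly bi-Lipschitz and $C^{1,1}$, and they send the equator to the $x$-axis. In these coordinates $K_t$ is a uniformly $C^{1,1}$ function that is even in $y$, so $|\partial_yK_t|\le C|y|$. By \eqref{Kt}, we also have $K_t\ge cy^2$, and for $x>0$,
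\[
c\exp(-Cx^{-a})\le K_t(x,0)\le Cx^2,\qquad K_t(-x,0)\le C\exp(-cx^{-b}).
\]
Since $\det D^2u_t=K_t(1+|Du_t|^2)^2$ and $|\partial_yu_t|\le N|y|$, conditions \eqref{S1} and \eqref{S2} hold with a fixed $N$.

The function $u_0$ is flat, and $u_1$ is not. By Theorem~\ref{path}, some $u_t$ satisfies \eqref{osc}. For this $t$, the embedding $X_t$ is not $C^2$. The sum of its principal curvatures is $(1+o(1))\Delta u_t$ near the origin, which gives the assertion on the mean curvature. The surface is strictly convex because $K_t>0$ away from one point.

\emph{Step 4: there is no $C^2$ immersion.} Let $X$ be a $C^2$ isometric immersion of $g_t$. The Gauss equation holds for $C^2$ immersions \cite{HW}. So the second fundamental form is definite on the connected set $S^2\setminus\{o\}$, and we choose the unit normal $\mathbf n$ pointing to the outer side. The Gauss map has degree one and is an orientation preserving local diffeomorphism away from $o$. Thus every direction $e\ne\pm\mathbf n(o)$ is the normal at exactly one point, and this point must be the maximum point of $X\cdot e$. Such points are dense, so $X(S^2)$ lies in the boundary of its convex hull. By invariance of domain, $X$ is a covering of that boundary, hence a convex embedding. By (W3), it differs from $X_t$ by an isometry of $\R^3$. This is impossible, since $X_t$ is not $C^2$.
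\end{proof}

\end{document}
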